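\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Rees}{\widetilde{\Lambda}}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}

\begin{document}

\title{Euler characteristics and the structure theorem for Iwasawa modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

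This paper concerns how much of the structure theory of torsion Iwasawa modules survives when the group is not abelian. Let $G$ be a compact $p$-adic Lie group with Iwasawa algebra $\Zp G$. We call a finitely generated torsion $\Zp G$-module \emph{elementary} if it is pseudo-isomorphic to a module of the form
\[ \bigoplus_{i=1}^m \Zp G/\Zp Gf_i. \]

Commutative Iwasawa theory rests on the following result of Iwasawa and Serre; see \cite[VII.4.4]{Bou}.

\begin{thm} If $G\cong\Zp^d$ then every finitely generated torsion $\Zp G$-module is elementary.
\end{thm}

Coates, Schneider and Sujatha found an analogue for groups that are $p$-valued in the sense of Lazard. Every compact $p$-adic Lie group has an open subgroup of this kind.

\begin{thm}[\cite{CSS}] Let $G$ be $p$-valued, let $M$ be a finitely generated torsion $\Zp G$-module and let $M_0$ be its largest pseudo-null submodule. There are non-zero left ideals $L_1,\ldots,L_m$ and an injection $\bigoplus \Zp G/L_i\rightarrow M/M_0$ with pseudo-null cokernel.
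\end{thm}

They asked whether the $L_i$ can be chosen to be principal, and described this as ``perhaps the major question left open by our work''. The question is repeated in \cite{VenLie}. On the positive side, modules killed by a power of $p$ are elementary \cite{VenStr}. On the negative side, the appendix to \cite{VenWei}, which is continued by Vogel in \cite{Vog}, gives a reflexive left ideal $L$ that is not principal for a group $G=H\rtimes\langle\gamma\rangle\cong\Zp\rtimes\Zp$. This was one of the reasons for defining characteristic elements by $K$-theory in \cite{CFKSV}. However, the $L_i$ are not unique, and the example does not decide the question. Indeed, one of the two generators of $L$ has the form $x\gamma-\gamma x\gamma^{-1}$ with $x\in\Zp H$, and $1\mapsto x$ defines a pseudo-isomorphism from $\Zp G/L$ to $\Zp G/\Zp G(\gamma-1)$. We know of no earlier example of a torsion module that is not elementary when $G$ is $p$-valued.

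We show that the answer is negative for every non-abelian $p$-valued group and every prime $p$. Say that a torsion module is \emph{poly-elementary} if it has a finite chain of submodules with elementary factors.

\begin{thmA} Let $G$ be a $p$-valued compact $p$-adic Lie group. All finitely generated torsion $\Zp G$-modules are elementary if and only if $G$ is abelian.

More precisely, if $G$ is not abelian then there is a non-empty open set of $2\times 2$ matrices over $\Zp G$ whose cokernels $M$ are torsion and have the following properties:
\begin{enumerate}
\item $M$ is not poly-elementary;
\item if $\dim G\geqslant 3$ and $\OO$ is the ring of integers of any finite extension of $\Qp$, then the $\OO G$-module $\OO\otimes_{\Zp}M$ is not poly-elementary.
\end{enumerate}
\end{thmA}

One might hope to repair the structure theorem by replacing the elements $f_i$ with square matrices of a size that depends only on $G$. Our second result rules this out. It does not need a $p$-valuation, so it applies for instance to $GL_2(\Zp)$ and all of its open subgroups.

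\begin{thmB} Let $G$ be a compact $p$-adic Lie group with non-abelian Lie algebra and let $n\geqslant 1$. There is a finitely generated torsion $\Zp G$-module $M$ such that no power $M^m$ with $m\geqslant 1$ is pseudo-isomorphic to a direct sum of cokernels of square matrices of size at most $n$.
\end{thmB}

If $H$ is a closed normal subgroup with $G/H\cong\Zp$, then in both theorems $M$ can be taken to be finitely generated over $\Zp H$; see (\ref{MH}). So the failure already occurs in the category $\mathfrak{M}_H(G)$ of \cite{CFKSV}.

The strategy for Theorem A has a parallel in Wadsley's paper \cite{Wad}. For finite-by-nilpotent groups he shows that Euler characteristics and Akashi series are well-defined as soon as the zeroth homology group is small enough, and that they are trivial on pseudo-null modules. His tools are localisation at a prime ideal and cutting by a central element. Now an Euler characteristic that is trivial on pseudo-null modules is an invariant of pseudo-isomorphism, so it can be used to tell modules apart. A general group has no central element to cut by, but the Rees ring of its Iwasawa algebra always has one. We cut by this element, localise at a prime of height two, and obtain an Euler characteristic with values in $\mathbb{Z}/p$. It vanishes on pseudo-null modules because $G$ is not abelian. On poly-elementary modules it is determined by the characteristic divisor, and on our examples it takes the wrong value.

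For Theorem B we reduce to critical modules, which also appear in \cite{Wad}. We show that certain pairs of critical modules have no common subquotient of codimension two. This turns a direct sum decomposition up to pseudo-isomorphism into an actual decomposition with many summands.

Several ideas are borrowed. The trace computation in (\ref{vanishing}) adapts Gabber's proof of the integrability of the characteristic variety \cite{Gab}, in the simplified form attributed to Knop, to mixed characteristic and to brackets of higher order. Bernstein and Lunts \cite{BL} used integrability to restrict the subquotients of a cyclic $D$-module. The regular filtrations of (\ref{regular}) are modelled on the regular singularities of \cite{KO}, and the use of $(\mathrm{ad}\,u)^m(v^m)$ in (\ref{common}) comes from the Kleinecke--Shirokov theorem \cite{Kle}.

\section{Preliminaries}

\subsection{Notation}

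Throughout, $\OO$ is the ring of integers of a finite extension of $\Qp$, with uniformiser $\varpi$, residue field $k$ and ramification index $\epsilon$. We normalise $v_p$ by $v_p(p)=1$ and write $\OO G$ for the completed group algebra. Modules are finitely generated left modules unless we say otherwise, and $\ell$ denotes length. We put $(g,h)=g^{-1}h^{-1}gh$ in a group and $[x,y]=xy-yx$ in a ring.

\subsection{Pseudo-isomorphism}

The \emph{grade} of an $\OO G$-module $M$ is
\[ j(M)=\inf\{i\mid \Ext^i_{\OO G}(M,\OO G)\neq 0\}. \]
It is unchanged by restriction to an open subgroup and by extension of scalars. The modules of grade at least $i$ are closed under submodules, quotients and extensions; see \cite{VenStr}. A module is \emph{torsion} if $j(M)\geqslant 1$ and \emph{pseudo-null} if $j(M)\geqslant 2$. A torsion module is \emph{pure} if it has no non-zero pseudo-null submodule.

We say that $M$ and $N$ are \emph{pseudo-isomorphic}, and write $M\sim N$, if they are isomorphic in the quotient category by the pseudo-null modules. This is the weakest of the usual definitions, so our negative results hold for the others as well.

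\subsection{Choosing a $p$-valuation} \label{valuation}

A \emph{$p$-valuation} on $G$ is a function $\omega\colon G\setminus\{1\}\rightarrow(\frac{1}{p-1},\infty)$, extended by $\omega(1)=\infty$, such that
\[ \omega(gh^{-1})\geqslant\min\{\omega(g),\omega(h)\},\quad \omega((g,h))\geqslant\omega(g)+\omega(h),\quad \omega(g^p)=\omega(g)+1. \]
We call it \emph{strict} if the second inequality is strict for all $g,h\neq 1$.

\begin{lem} A $p$-valued compact $p$-adic Lie group has a strict $p$-valuation with values in $\frac1e\mathbb{Z}$ for some integer $e\geqslant 2$ prime to $p$.
\end{lem}

\begin{proof} A $p$-valuation $\omega_0$ attains its minimum on an ordered basis, so there is $\delta>0$ with $\omega_0-2\delta>\frac{1}{p-1}$ everywhere. Choose $e>\max\{1,1/\delta\}$ prime to $p$ and put $\omega=\frac1e\lfloor e(\omega_0-\delta)\rfloor$. The first and third axioms are preserved. Since $\omega_0-2\delta<\omega\leqslant\omega_0-\delta$, the second holds strictly.
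\end{proof}

\subsection{The graded ring and its bracket} \label{graded}

For the rest of this section let $G$ be non-abelian of dimension $d$, let $\omega$ be a strict $p$-valuation on $G$, and suppose that $\epsilon\omega$ takes integer values. Put $\Lambda=\OO G$. We recall Lazard's description of this local ring; see \cite[III.2.3]{Laz}, and \cite[section 2]{VenChar} for general $\OO$.

Let $g_1,\ldots,g_d$ be an ordered basis of $G$ and let $b_i=g_i-1$. Each element of $\Lambda$ is uniquely a series $\sum c_\alpha b_1^{\alpha_1}\cdots b_d^{\alpha_d}$ with $c_\alpha\in\OO$. The formula
\[ w\Big(\sum c_\alpha b_1^{\alpha_1}\cdots b_d^{\alpha_d}\Big)=\epsilon\min_\alpha\Big\{v_p(c_\alpha)+\sum\alpha_i\omega(g_i)\Big\} \]
defines an integer-valued valuation that does not depend on the basis. The ring $\Lambda$ is complete for the filtration $F^j\Lambda=\{x\mid w(x)\geqslant j\}$. Writing $\sigma(x)$ for the principal symbol of $x$, we have
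\[ R:=\gr\Lambda=k[\pi,X_1,\ldots,X_d],\qquad \pi=\sigma(\varpi),\quad X_i=\sigma(b_i), \]
a commutative polynomial ring. If $P=\sigma(p)$ then $\gr\Zp G$ is the subring $\Fp[P,X_1,\ldots,X_d]$. For $g\neq 1$ we have $w(g-1)=\epsilon\omega(g)$ and $\sigma(g-1)\in\sum\Fp[P]X_l$.

Since $[b_i,b_j]=g_jg_i((g_i,g_j)-1)$, the number
\[ \kappa:=\min_{i,j}\{w([b_i,b_j])-w(b_i)-w(b_j)\} \]
is a positive integer. The Leibniz rule, applied term by term, gives
\[ w([x,y])\geqslant w(x)+w(y)+\kappa\quad\mbox{for all }x,y\in\Lambda. \]
Let $\{\sigma(x),\sigma(y)\}$ be the class of $[x,y]$ in degree $w(x)+w(y)+\kappa$. This defines an alternating $k[\pi]$-bilinear bracket on $R$ that is a derivation in each variable. The elements $\{X_i,X_j\}$ lie in $\sum\Fp[P]X_l$, and they are not all zero by the choice of $\kappa$.

\subsection{Good filtrations}

We use the following facts freely; see \cite{LVO} and \cite[section 2]{CSS}. The ring $\Lambda$ is an Auslander regular domain, and its Rees ring
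\[ \Rees=\bigoplus_{j\in\mathbb{Z}}F^j\Lambda\, z^{-j}\subset\Lambda[z,z^{-1}] \]
is Noetherian. The element $z$ is central and $\Rees/z\Rees=R$. A filtration on a module $M$ is \emph{good} if its Rees module $\widetilde M=\bigoplus F^jM\,z^{-j}$ is finitely generated. Good filtrations are separated and induce good filtrations on submodules and quotients. If $F$ and $F'$ are good then there is $c$ with $F^{j+c}M\subseteq F'^jM\subseteq F^{j-c}M$ for all $j$. Finally, $j(M)$ is the codimension of the support of $\gr M$.

\subsection{Cutting by the central element} \label{cutting}

The next lemma is well known in the theory of $D$-modules. We give a proof that follows the pattern of \cite{Wad}: the zeroth homology controls the first, and modules on which the central element vanishes contribute nothing.

\begin{lem} Let $\mathcal{C}$ be a class of $R$-modules closed under submodules, quotients and extensions, and let $\lambda$ be a function from $\mathcal{C}$ to an abelian group that is additive on short exact sequences.
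\begin{enumerate}
\item For a $\Lambda$-module $M$, neither the condition $\gr M\in\mathcal{C}$ nor the value $\lambda(\gr M)$ depends on the good filtration.
\item The modules $M$ with $\gr M\in\mathcal{C}$ are closed under submodules, quotients and extensions, and $M\mapsto\lambda(\gr M)$ is additive on them.
\end{enumerate}
\end{lem}

\begin{proof} For a $\Rees$-module $E$ let $H_0(E)$ and $H_1(E)$ be the cokernel and kernel of $z$ on $E$. Suppose that $H_0(E)\in\mathcal{C}$, and let $E'$ be a submodule. Clearly $H_0(E/E')\in\mathcal{C}$. The submodules $\{x\in E\mid z^ix\in E'\}$ stabilise, so $E'\cap z^iE\subseteq zE'$ for large $i$. Thus $H_0(E')$ is a subquotient of $E/z^iE$, which has a finite filtration by quotients of $H_0(E)$. Hence $H_0(E')\in\mathcal{C}$. Taking $E'=H_1(E)$ gives $H_1(E)\in\mathcal{C}$.

So $\lambda(H_0(E))-\lambda(H_1(E))$ is defined, and it is additive by the snake lemma. It is zero if $z$ kills $E$, and therefore also if a power of $z$ kills $E$.

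If $E$ and $E'$ are the Rees modules of two good filtrations on $M$, then after a shift $z^iE\subseteq E'\subseteq E$ for some $i$. For both of them $H_1$ vanishes and $H_0$ is the associated graded module. This proves (1). For (2), give a submodule and its quotient the induced filtrations.
\end{proof}

In particular a torsion module has a \emph{characteristic divisor}
\[ \dv M=\sum_{\mathfrak p}\ell\big((\gr M)_{\mathfrak p}\big)\,\mathfrak p, \]
where $\mathfrak p$ runs over the height one primes of $R$. It is additive, and it vanishes exactly when $M$ is pseudo-null. So it is an invariant of pseudo-isomorphism. For $u\neq 0$ we have $\gr(\Lambda/\Lambda u)=R/\sigma(u)R$.

\section{An Euler characteristic that vanishes on pseudo-null modules}

\subsection{Definition of the Euler characteristic} \label{chi}

We keep the notation of (\ref{graded}). Fix a prime ideal
\[ \q=(X_1-c_1,X_2-c_2)\subset R\quad\mbox{with }c_1,c_2\in k[\pi]. \]
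Then $S=R_\q$ is a regular local ring of dimension two. Let $\n$ be its maximal ideal. The subfield $K=k(\pi,X_3,\ldots,X_d)$ of $S$ maps isomorphically onto $S/\n$, and $\gr_\n S$ is a polynomial ring $K[s,t]$.

Fix also a non-zero $f\in\n$, with initial form $\phi\in K[s,t]$, such that
\begin{equation} \label{cond} \mbox{every irreducible factor of $\phi$ has degree divisible by $p$.} \end{equation}

\begin{lem} If $Y$ is an $S$-module killed by a power of $f$, then the class of $\ell(Y/\n^iY)$ in $\mathbb{Z}/p$ is the same for all large $i$. This class, which we denote by $\chi_S(Y)$, is additive on short exact sequences.
\end{lem}

\begin{proof} Let $B=\bigoplus_{i\geqslant 0}\n^i$, and let $\tilde f\in B$ be $f$ placed in degree $\deg\phi$. Suppose that $Z$ is a finitely generated graded $B$-module killed by a power of $\n\subset B_0$ and by a power of $\tilde f$. Then $Z$ has a finite filtration by shifts of modules $K[s,t]/\mathfrak{P}$, where $\mathfrak{P}$ is a homogeneous prime containing $\phi$. Such a prime is either $(s,t)$ or is generated by an irreducible factor of $\phi$. So (\ref{cond}) shows that $p$ divides $\ell(Z_i)$ for large $i$.

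Taking $Z=\bigoplus\n^iY/\n^{i+1}Y$ proves the first claim. If $0\rightarrow Y'\rightarrow Y\rightarrow Y''\rightarrow 0$ is exact then
\[ \ell(Y'/\n^iY')+\ell(Y''/\n^iY'')-\ell(Y/\n^iY)=\ell\big((Y'\cap\n^iY)/\n^iY'\big). \]
By the Artin--Rees lemma, $Z=\bigoplus(Y'\cap\n^iY)/\n^iY'$ is finitely generated and killed by a power of $\n$. It is also killed by a power of $\tilde f$, and the second claim follows.
\end{proof}

\begin{defn} A $\Lambda$-module $M$ has \emph{well-defined Euler characteristic} if $(\gr M)_\q$ is killed by a power of $f$. In that case we put
\[ \chi(M)=\chi_S\big((\gr M)_\q\big)\in\mathbb{Z}/p. \]
\end{defn}

By Lemma \ref{cutting} this is independent of the good filtration. The modules for which $\chi$ is well-defined are closed under submodules, quotients and extensions, and $\chi$ is additive on them.

\subsection{Vanishing for pseudo-null modules} \label{vanishing}

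\begin{thm} Suppose that $\{X_1,X_2\}\notin\q$. Then every pseudo-null $\Lambda$-module $N$ has well-defined Euler characteristic and $\chi(N)=0$. Consequently, if $M\sim M'$ and $\chi(M)$ is well-defined, then so is $\chi(M')$ and the two are equal.
\end{thm}

\begin{proof} The support of $\gr N$ has codimension at least two, so $(\gr N)_\q$ has finite length $n$. Thus $\chi(N)$ is well-defined and is the class of $n$. We must show that $p$ divides $n$.

We first localise. For $\alpha,\beta\in\Rees/z^{\kappa+1}\Rees$ we have $[\alpha,\beta]=z^\kappa\{\bar\alpha,\bar\beta\}$, where a bar denotes reduction modulo $z$. So all $p$th powers in this ring are central. Let $D$ be obtained from it by inverting $\alpha^p$ whenever $\bar\alpha\notin\q$, and put $V=D\otimes_{\Rees}\widetilde N$. Then $D/zD=S$ and $V/zV=(\gr N)_\q$. All commutators in $D$ lie in $z^\kappa D$, so $z$ kills them and $zD$ is central. Since $z$ is injective on $\widetilde N$, multiplication by $z^j$ gives isomorphisms
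\begin{equation} \label{flat} V/zV\cong z^jV/z^{j+1}V\qquad(0\leqslant j\leqslant\kappa). \end{equation}
The same holds with $D$ in place of $V$.

Next we lift $K$. Let $C_0$ be the $\OO$-subalgebra of the commutative ring $D/z^\kappa D$ generated by $z$, by $\varpi z^{-1}$ and by the elements $b_lz^{-w(b_l)}$ for $l\geqslant 3$. Since $\varpi\in zC_0$, the ring $C_0/zC_0$ is a quotient of $k[\pi,X_3,\ldots,X_d]$. The latter embeds in $S$, so the two are equal. Hence the elements of $C_0\setminus zC_0$ are units in $D/z^\kappa D$. Adjoining their inverses gives a local subring $C_1$ with maximal ideal $zC_1$ and residue field $K$. Every non-zero element of $C_1$ is a unit times $z^j$ for some $j<\kappa$. Let $C$ be the preimage of $C_1$ in $D$. Its image in $S$ is $K$, and (\ref{flat}) for $D$ shows that
\begin{equation} \label{meet} zC\cap z^\kappa D=z^\kappa C. \end{equation}

Choose $m_1,\ldots,m_n\in V$ whose images form a $K$-basis of $V/zV$ with $\n\bar m_i\subseteq\sum_{j>i}K\bar m_j$ for each $i$. Since $z$ is nilpotent, $V=\sum Cm_i$. The $m_i$ are linearly independent over $C_1$ in $V/z^\kappa V$: in a non-trivial relation we could take out the lowest power of $z$ and use (\ref{flat}) to get a non-trivial relation over $K$ between the $\bar m_i$.

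Let $x,y\in D$ lift $X_1-c_1$ and $X_2-c_2$, and let $\mathbf m$ be the column with entries $m_i$. We can write
\[ x\mathbf m=(\alpha_0+z\alpha_1)\mathbf m,\qquad y\mathbf m=(\beta_0+z\beta_1)\mathbf m \]
with $\alpha_i,\beta_i\in M_n(C)$ and with $\alpha_0,\beta_0$ strictly upper triangular. Since $zD$ is central, it follows that $[x,y]\mathbf m=\Theta\mathbf m$, where $\Theta=\gamma_0+z\gamma_1$ and
\begin{align*}
\gamma_0&=[x,\beta_0]-[y,\alpha_0]+[\beta_0,\alpha_0],\\
\gamma_1&=[\beta_0,\alpha_1]+[\beta_1,\alpha_0]+z[\beta_1,\alpha_1].
\end{align*}
Both matrices have entries in $C$. The matrix $\gamma_0$ is strictly upper triangular, and $z\gamma_1$ has trace zero because $z$ kills commutators. So $\Theta$ has trace zero.

Now $[x,y]=z^\kappa\{X_1,X_2\}$. By the linear independence of the $m_i$ the entries of $\Theta$ lie in $z^\kappa D$. Thus $\Theta=z^\kappa\theta$ for a unique $\theta\in M_n(S)$, and $\theta$ has trace zero. By (\ref{meet}) we have $\theta_{ij}\in K$ for $j\leqslant i$, and by (\ref{flat})
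\[ \{X_1,X_2\}\bar m_i=\sum_{j\leqslant i}\theta_{ij}\bar m_j+\sum_{j>i}\theta_{ij}\bar m_j. \]
The last sum lies in $\sum_{j>i}K\bar m_j$. Comparing coefficients of $\bar m_i$, we find that every $\theta_{ii}$ equals the residue $\rho\in K$ of $\{X_1,X_2\}$. Therefore $n\rho=0$. As $\rho\neq 0$, we conclude that $p$ divides $n$.
\end{proof}

\subsection{Proof of Theorem A} \label{proofA}

An abelian $p$-valued group is isomorphic to $\Zp^d$, and then the classical theorem applies. So suppose that $G$ is not abelian. Choose $\omega$ and $e$ as in Lemma \ref{valuation}, and put $n_i=e\omega(g_i)$.

Let $\zeta$ be a primitive $e$th root of unity and let $\OO_0$ be the ring of integers of $\Qp(\zeta,p^{1/e})$. Extension of scalars preserves poly-elementary modules. It is therefore enough to show that $\OO\otimes M$ is not poly-elementary for $\OO=\OO_0$ when $d=2$, and for every $\OO\supseteq\OO_0$ when $d\geqslant 3$. For such $\OO$ the function $\epsilon\omega$ takes integer values. Write $\Pi\in k[\pi]$ for the symbol of $p^{1/e}$.

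Number the variables so that $\{X_1,X_2\}=\sum h_lX_l$ is non-zero, where $h_l\in\Fp[P]$. Consider the two primes
\[ \q=(X_1-\zeta^i\Pi^{n_1},\,X_2-\Pi^{n_2}),\qquad i=0,1. \]
Modulo $\q$ the bracket is $h_1\zeta^i\Pi^{n_1}+h_2\Pi^{n_2}+\sum_{l\geqslant 3}h_lX_l$. Since $\zeta\neq 1$ in $k$, this cannot vanish for both values of $i$. Fix $\q$ with $\{X_1,X_2\}\notin\q$. The polynomials
\[ a=P^{n_2}(X_1^e-P^{n_1}),\qquad b=P^{n_1}(X_2^e-P^{n_2}) \]
lie in $\gr\Zp G$ and are homogeneous of the same degree. They generate $\n$ because $p\nmid e$, so we may take $s$ and $t$ to be their initial forms.

If $d\geqslant 3$, let
\[ f=X_3^ea^p-P^{n_3}b^p. \]
Its initial form $X_3^es^p-P^{n_3}t^p$ is irreducible, since $X_3^e/P^{n_3}$ is not a $p$th power in $K$. If $d=2$, let $f=\phi(a,b)$, where $\phi\in\Fp[s,t]$ is an irreducible form of degree $p[k:\Fp]$. Its irreducible factors over $k$ have degree $p$, and they remain irreducible over $K=k(\pi)$. In both cases (\ref{cond}) holds. Moreover $f=ab'-ba'$ for some non-zero homogeneous $a',b'\in\gr\Zp G$ of equal degree.

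Let $\mathcal U$ be the set of matrices over $\Zp G$ whose entries have symbols
\[ \begin{pmatrix} a&b\\ a'&b'\end{pmatrix}. \]
It is non-empty and open, and it does not depend on $\OO$. Let $M$ be the quotient of $(\Zp G)^2$ by the rows of a matrix in $\mathcal U$, and put $N=\OO\otimes M$. The vectors $(a,b)$ and $(a',b')$ are linearly independent over $R$, so $\gr N$ is the quotient of $R^2$ by these two vectors. It is killed by $f$, and so $M$ is torsion. The surjection $S^2\rightarrow\n$ given by $(r_1,r_2)\mapsto ar_2-br_1$ has kernel $S(a,b)$ and sends $(a',b')$ to $f$. Hence $(\gr N)_\q\cong\n/fS$, and
\[ \chi(N)=\chi_S(S/fS)-1. \]

Suppose that $N$ is poly-elementary, and let $\Lambda/\Lambda f_1,\ldots,\Lambda/\Lambda f_m$ be the cyclic modules that occur in its factors. Then $\dv N$ is the divisor of $\prod\sigma(f_i)$. Looking at the height one primes inside $\q$, we see that $\prod\sigma(f_i)S=fS$. Theorem \ref{vanishing} now gives
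\[ \chi(N)=\sum_i\chi(\Lambda/\Lambda f_i)=\sum_i\chi_S(S/\sigma(f_i)S)=\chi_S(S/fS). \]
This is a contradiction. \qed

\section{Failure of presentations of bounded size}

\subsection{Regular filtrations on critical modules} \label{regular}

In this subsection and the next, $\Lambda$ is as in (\ref{graded}).

\begin{defn} An element $x\in\Lambda$ has \emph{degree at least $s$} on a filtered module $N$ if $xF^jN\subseteq F^{j+s}N$ for all $j$. A good filtration is \emph{$u$-regular} if $u$ has degree at least $w(u)+\kappa$ on it.
\end{defn}

Regularity passes to the induced filtrations on subquotients. The quotient filtration on $\Lambda/\Lambda u$ is $u$-regular, because $ux\equiv[u,x]$ modulo $\Lambda u$.

If $\sigma(u)$ is irreducible then $\gr(\Lambda/\Lambda u)$ is a domain. In that case $\Lambda/\Lambda u$ is critical: it is pure and its proper quotients are pseudo-null. So it is simple in the quotient category.

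\begin{lem} Suppose that $\sigma(u)$ is irreducible. Every pure module $N$ with $N\sim\Lambda/\Lambda u$ has a $u$-regular filtration.
\end{lem}

\begin{proof} We first find a good filtration $F$ such that all associated primes of $\gr N$ have height one. This is a case of a result of Bj\"ork \cite{Bjo}, and we recall the argument. Let $N^*$ be the torsion right module $\Ext^1_\Lambda(N,\Lambda)$. Since $\Lambda$ is Auslander regular and $N$ is pure, $N$ embeds in $\Ext^1_\Lambda(N^*,\Lambda)$. Let $E$ be the Rees module of a good filtration on $N^*$ and let $E'=\Ext^1_{\Rees}(E,\Rees)$. As $z$ is injective on $E$, we have
\[ \Ext^i_{\Rees}(E,R)=\Ext^i_R(\gr N^*,R), \]
and this is zero for $i=0$. So $z$ is injective on $E'$, and $E'/zE'$ embeds in $\Ext^1_R(\gr N^*,R)$. The last module is $\Hom_R(\gr N^*,R/hR)$ for any non-zero $h$ that kills $\gr N^*$, so its associated primes have height one. Now $E'$ is the Rees module of a good filtration on $\Ext^1_\Lambda(N^*,\Lambda)$, and we let $F$ be the induced filtration on $N$.

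Since $\dv N$ is the prime divisor of $\sigma(u)$, it follows that $\gr_FN$ is a torsion-free module of rank one over $R/\sigma(u)R$.

Both $N$ and $\Lambda/\Lambda u$ are pure, so there is a submodule $N'\subseteq N$ that embeds in $\Lambda/\Lambda u$ and has $N/N'$ pseudo-null. The embedding gives $N'$ a $u$-regular filtration $F'$. Let $c$ be the largest integer such that $F^jN'\subseteq F'^{j+c}N'$ for all $j$. The induced map $\gr_FN'\rightarrow\gr_{F'}N'$ is non-zero. Its source and target are torsion-free of rank one, so it is injective. Hence $F^jN'=F'^{j+c}N'$ for all $j$, and $F$ is $u$-regular on $N'$.

Since $N/N'$ is pseudo-null, there is $t_0\in\Lambda$ whose symbol kills $\gr(N/N')$ and is not divisible by $\sigma(u)$. For $t=t_0^\kappa$ we then have
\[ tF^jN\subseteq F^{j+w(t)}N'+F^{j+w(t)+\kappa}N. \]
So $ut$ has degree at least $w(t)+w(u)+\kappa$ on $N$. The same is true of $[t,u]$, and therefore of $tu$. As $\sigma(t)$ is injective on $\gr_FN$, the element $u$ has degree at least $w(u)+\kappa$.
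\end{proof}

\subsection{Modules that are regular in two ways} \label{common}

\begin{lem} Suppose that $\OO$ is unramified and $\kappa\geqslant 2$. If a $\Lambda$-module $Q$ has both a $u$-regular filtration and a $v$-regular filtration, then $j(Q)$ is at least the height of the ideal
\[ \big(\sigma(u),\ \sigma(v),\ P\{\sigma(u),\sigma(v)\}\big). \]
\end{lem}

\begin{proof} We use the $v$-regular filtration, and show that all three elements act nilpotently on $\gr Q$. Certainly $\sigma(v)$ acts as zero. Comparing the two filtrations gives $c\geqslant 0$ such that $u^i$ has degree at least $i(w(u)+\kappa)-c$ for every $i$. So $\sigma(u)$ acts nilpotently.

Put $\delta=[u,-]$ and $\nu=w(u)+w(v)+\kappa$. Fix $m>2c$ and let $s=m\nu+v_p(m!)$. The element
\[ \delta^m(v^m)=\sum_i(-1)^{m-i}\binom{m}{i}u^iv^mu^{m-i} \]
has degree at least $m\nu+m\kappa-2c$ on $Q$. This exceeds $s$, because $v_p(m!)\leqslant m$ and $\kappa\geqslant 2$.

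On the other hand, the Leibniz rule gives
\[ \delta^m(v^m)=\sum_{i_1+\cdots+i_m=m}\frac{m!}{i_1!\cdots i_m!}\,\delta^{i_1}(v)\cdots\delta^{i_m}(v). \]
Consider a term in which exactly $q$ of the indices are zero. We have $w(\delta^i(v))\geqslant w(v)+i(w(u)+\kappa)$, and each of the $q$ factors equal to $v$ gains a further $\kappa$ on $Q$. So the product has degree at least $m\nu+q\kappa$. Also
\[ v_p(i_1!\cdots i_m!)\leqslant\sum_{i_l>0}(i_l-1)=q. \]
Since $w(p)=1$, the whole term has degree at least $s+q(\kappa-1)$. This exceeds $s$ unless $q=0$.

The only term with $q=0$ is $m!\,[u,v]^m$, so this too has degree at least $s+1$ on $Q$. Its class in $F^s\Lambda/F^{s+1}\Lambda$ is $P^{v_p(m!)}\{\sigma(u),\sigma(v)\}^m$ up to a non-zero scalar, and this class must therefore kill $\gr Q$.
\end{proof}

\subsection{A symbol in general position} \label{general}

From now on $G$ is any compact $p$-adic Lie group with non-abelian Lie algebra. Choose a small $G$-stable lattice $L$ in the Lie algebra, so that $[L,L]\subseteq p^4L$ and $U=\exp L$ is an open normal uniform subgroup of $G$; see \cite[Chapter 9]{DDMS}. By the Campbell--Hausdorff formula,
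\[ \omega(\exp x)=2+\max\{i\mid x\in p^iL\} \]
is a $G$-invariant $p$-valuation on $U$ with $\omega((g,h))\geqslant\omega(g)+\omega(h)+2$.

Let $\OO$ be unramified of degree $r$ over $\Zp$, with Galois group $\Sigma$, and apply (\ref{graded}) to $\Lambda=\OO U$. Then $\kappa\geqslant 2$, the element $P$ has degree one, and each $X_i$ has degree two. On $W=\sum kX_i$ the bracket takes the form
\[ \{\xi,\eta\}=P^{\kappa+2}\langle\xi,\eta\rangle \]
for a non-zero alternating bilinear map $\langle-,-\rangle\colon W\times W\rightarrow W$. Conjugation and the Galois action make $(G/U)\times\Sigma$ act on $R$. This action fixes $P$ and preserves both $W$ and the bracket.

\begin{lem} For all large $r$ there is $y=\xi+cP^2$, with $0\neq\xi\in W$ and $c\in k$, such that the ideal
\[ \big(y,\ \theta y,\ P\{y,\theta y\}\big) \]
has height three for every $\theta=g\tau$ with $g\in G/U$ and $1\neq\tau\in\Sigma$.
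\end{lem}

\begin{proof} The conditions for $\theta$ and $\theta^{-1}$ are equivalent. So we may assume that $\tau$ induces the $p^i$th power map on $k$, with $1\leqslant i\leqslant r/2$. This leaves fewer than $r[G:U]$ elements $\theta$. Take $r$ so large that
\[ r[G:U](1+p^{r/2})<p^r=|k|. \]
We use twice the fact that a non-zero polynomial over $k$ of degree less than $|k|$ takes a non-zero value.

For $\xi=\sum\xi_lX_l$ we have
\[ \langle\xi,\theta\xi\rangle=\sum_{l,l'}\xi_l\,\xi_{l'}^{p^i}\langle X_l,gX_{l'}\rangle. \]
The monomials here are distinct and their coefficients are not all zero. So some coordinate of $\langle\xi,\theta\xi\rangle$ is a non-zero polynomial of degree $1+p^i$ in the $\xi_l$. Multiplying these polynomials over all $\theta$, we find $\xi$ such that every $\langle\xi,\theta\xi\rangle$ is non-zero.

In particular $\xi$ and $\theta\xi$ are linearly independent. So for any $c$ the ideal $(y,\theta y)$ is a prime of height two that does not contain $P$. It contains $\langle\xi,\theta\xi\rangle$ only if
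\[ \langle\xi,\theta\xi\rangle=\alpha\xi+\beta\,\theta\xi\quad\mbox{and}\quad\alpha c+\beta c^{p^i}=0 \]
for some $\alpha,\beta\in k$. If the first equation has a solution $(\alpha,\beta)$, that solution is unique and non-zero. Multiplying the resulting polynomials $\alpha c+\beta c^{p^i}$, we find a value of $c$ at which none of them vanishes.
\end{proof}

\subsection{Proof of Theorem B} \label{proofB}

Choose $r>n[G:U]$ large enough for Lemma \ref{general}, and let $u\in\Lambda$ be any element with symbol $y$. We take
\[ M=\OO G/\OO Gu, \]
regarded as a $\Zp G$-module. For $\tau\in\Sigma$ put $\mathcal E_\tau=\{g\tau(u)g^{-1}\mid g\in G\}$. The elements of these sets have irreducible symbols. By Lemma \ref{general}, if $v\in\mathcal E_\tau$ and $v'\in\mathcal E_{\tau'}$ with $\tau\neq\tau'$, then
\begin{equation} \label{height} \big(\sigma(v),\ \sigma(v'),\ P\{\sigma(v),\sigma(v')\}\big)\mbox{ has height three.} \end{equation}
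In particular the sets of primes $\mathcal P_\tau=\{\sigma(v)R\mid v\in\mathcal E_\tau\}$ are pairwise disjoint. Since $\OO$ is unramified, there is an isomorphism of $\Lambda$-modules
\[ \OO\otimes_{\Zp}M\cong\bigoplus_{\tau\in\Sigma}\bigoplus_{g}\Lambda/\Lambda\, g\tau(u)g^{-1}, \]
where $g$ runs over coset representatives for $U$. So $M$ is torsion and not pseudo-null, and $\OO\otimes M$ is semisimple in the quotient category of $\Lambda$-modules.

Suppose that $M^m$ is pseudo-isomorphic to a direct sum of cokernels of square matrices of size at most $n$. Let $N_0$ be one of these cokernels that is not pseudo-null, and regard $N=\OO\otimes N_0$ as a $\Lambda$-module. Then $N$ is pseudo-isomorphic to a direct sum of modules $\Lambda/\Lambda v$ with $v\in\bigcup\mathcal E_\tau$. It is torsion and has a square presentation, so by counting ranks we get an exact sequence
\[ 0\rightarrow\Lambda^s\rightarrow\Lambda^s\rightarrow N\rightarrow 0\qquad\mbox{with }s\leqslant n[G:U]. \]
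This sequence shows that $N$ is pure, and that
\begin{equation} \label{ext} \Hom_\Lambda(Q,N)=\Ext^1_\Lambda(Q,N)=0\quad\mbox{whenever }j(Q)\geqslant 3. \end{equation}

Let $N_\tau$ be the largest submodule of $N$ whose divisor is supported on $\mathcal P_\tau$, and let $N'_\tau$ be the largest submodule whose divisor involves no prime in $\mathcal P_\tau$. By semisimplicity,
\[ Q_\tau=N/(N_\tau+N'_\tau) \]
is pseudo-null. We claim that in fact $j(Q_\tau)\geqslant 3$.

The module $N/N'_\tau$ is pure, by the maximality of $N'_\tau$. Take a composition series for it in the quotient category, and represent each term by the largest possible submodule. We obtain a chain in which every factor is pure and pseudo-isomorphic to $\Lambda/\Lambda v$ for some $v\in\mathcal E_\tau$. By Lemma \ref{regular} such a factor has a $v$-regular filtration. In the same way $N/N_\tau$ has a chain in which every factor has a $v'$-regular filtration for some $v'\in\mathcal E_{\tau'}$ with $\tau'\neq\tau$. Since $Q_\tau$ is a quotient of both modules, it inherits two chains. Refining one by the other, we get a chain in $Q_\tau$ in which every factor has regular filtrations of both kinds. The claim now follows from Lemma \ref{common} and (\ref{height}).

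Because $N$ is pure, the sum $N^\circ=\sum N_\tau$ is direct and $\bigcap N'_\tau=0$. Suppose that $x\in N$ can be written as $x_\tau+x'_\tau\in N_\tau+N'_\tau$ for every $\tau$. Then $x-\sum x_\tau$ lies in $\bigcap N'_\tau$, so $x\in N^\circ$. Thus $N/N^\circ$ embeds in $\bigoplus Q_\tau$ and has grade at least three. By (\ref{ext}) the restriction map
\[ \End_\Lambda(N)\rightarrow\Hom_\Lambda(N^\circ,N) \]
is bijective. So the projections of $N^\circ$ onto the $N_\tau$ extend uniquely to $N$. By uniqueness the extensions are orthogonal idempotents with sum $1$.

Finally, $\Sigma$ acts semilinearly on $N=\OO\otimes N_0$ and permutes the $N_\tau$ transitively, so none of them is zero. Hence $N$ is a direct sum of $r$ non-zero modules. As $\Lambda$ is local, $N$ needs at least $r$ generators. This gives $r\leqslant s\leqslant n[G:U]$, contrary to the choice of $r$. \qed

\subsection{Modules that are finitely generated over $\Zp H$} \label{MH}

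\begin{prop} Let $H$ be a closed normal subgroup of $G$ with $G/H\cong\Zp$. In Theorems A and B the module $M$ can be chosen to be finitely generated over $\Zp H$.
\end{prop}

\begin{proof} For Theorem A, take $A\in\mathcal U$ and let $\gamma\in G$ generate $G/H$. The matrix $A+(\gamma-1)^iI$ lies in $\mathcal U$ for all large $i$. Its image over the domain $\Fp[[G/H]]$ has non-zero determinant for all but at most two values of $i$. For such $i$ its cokernel $M$ has $H_0(H,M/pM)$ finite, and Nakayama's lemma applies.

For Theorem B, let $\gamma\in U$ generate $U/(U\cap H)$. Adding $(\gamma-1)^2$ to $u$ does not change its symbol, so we may assume that $u$ has non-zero image in $k[[U/(U\cap H)]]$. Its $G$-conjugates then have non-zero image as well. So $H_0(U\cap H,M/pM)$ is finite, and we conclude in the same way.
\end{proof}

\begin{rmks} \hfill
\begin{enumerate}
\item The two families of examples are different in nature. The modules of Theorem B become elementary after an unramified extension of scalars. Those of Theorem A need only two generators, but for $\dim G\geqslant 3$ no extension of scalars makes them elementary. We have not decided whether part (2) of Theorem A holds when $\dim G=2$.
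\item Our modules are constructed algebraically, and we make no claim about any particular Selmer group. However, membership of $\mathcal U$ depends only on the image of a matrix in one finite quotient of $\Zp G$. So the obstruction of Theorem A can be checked from a presentation that is known only to finite precision.
\end{enumerate}
\end{rmks}

\end{document}
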